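\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\uloc}{L^2_{\mathrm{uloc}}}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{A short proof of the convergence rates in almost-periodic homogenization of higher-order elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Xu and Niu on convergence rates in $H^{m-1}$ for elliptic systems of order $2m$ with Weyl almost-periodic coefficients in Lipschitz domains. The approximate corrector is split into dyadic increments, and each increment is estimated and used only at its own scale. As a result, no compactness argument, large-scale regularity or true corrector is needed. The proof also gives the $O(\e)$ rate whenever the modulus of almost periodicity is integrable. In particular, decay of order $\theta>1$ suffices in place of $\theta>m$.
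\end{abstract}

\section{Introduction}

Fix integers $m,n\ge1$ and a bounded Lipschitz domain $\Omega\subset\R^d$. For $\R^n$-valued $u$ write $Du=(\partial^\alpha u)_{|\alpha|=m}$, and let $D^*f=(-1)^m\sum_{|\alpha|=m}\partial^\alpha f^\alpha$ be the formal adjoint. We study the Dirichlet problem
\begin{equation}\label{problem}
\cL_\e u_\e:=D^*\big(A(x/\e)Du_\e\big)=f\quad\text{in }\Omega,\qquad u_\e-u_b\in H^m_0(\Omega),
\end{equation}
where $f\in H^{-m}(\Omega)$ and $u_b\in H^m(\Omega)$. The real measurable matrix $A=(A^{\alpha\beta}_{ij})$ satisfies, for some $\mu>0$,
\begin{equation}\label{ell}
\|A^{\alpha\beta}_{ij}\|_{L^\infty}\le\mu^{-1},\qquad \int_{\R^d}AD\varphi\cdot D\varphi\ge\mu\int_{\R^d}|D\varphi|^2\quad\text{for }\varphi\in C_c^\infty(\R^d;\R^n).
\end{equation}
Put
\[
\|f\|_{S^q_R}=\sup_{x\in\R^d}\Big(\fint_{B(x,R)}|f|^q\Big)^{1/q},\quad
\|f\|_{W^2}=\limsup_{R\to\infty}\|f\|_{S^2_R},\quad
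\|f\|_{B^2}=\limsup_{R\to\infty}\Big(\fint_{B(0,R)}|f|^2\Big)^{1/2},
\]
and let $\uloc$ be the space where $\|f\|_{S^2_1}<\infty$. The closures of the trigonometric polynomials in the last two seminorms are denoted by $APW^2$ and $B^2$. We assume $A\in APW^2$.

We recall the definition of the homogenized problem (see \cite{JKO,XN}). Let $\mathcal V$ be the closure in $B^2$ of the fields $DP$, with $P$ a trigonometric polynomial. There is a unique matrix field $\psi$ with columns in $\mathcal V$ such that the columns of $A(I+\psi)$ are orthogonal to $\mathcal V$. The mean value $\widehat A=\mean{A(I+\psi)}$ is bounded in terms of $d,m,n,\mu$ and satisfies the coercivity condition in \eqref{ell}. We denote by $u_0$ the solution of \eqref{problem} with $\widehat A$ in place of $A(x/\e)$.

Rates of convergence for almost-periodic operators were first obtained by Kozlov \cite{Ko}, for smooth quasiperiodic coefficients. For second-order systems, Shen \cite{Sh} measured almost periodicity by first differences of $A$. Armstrong, Gloria and Kuusi \cite{AGK} introduced higher differences and obtained bounded correctors, and Shen and Zhuge \cite{SZ} treated the class $APW^2$. Xu and Niu \cite{XN} then reached systems of order $2m$ in Lipschitz domains. More recently, Niu, Wang, Xu and Zhuge \cite{NWXZ} obtained sharp corrector estimates for second-order equations with H\"older continuous quasiperiodic coefficients by Littlewood--Paley methods.

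The rates in \cite{XN} involve two objects. The first is the approximate corrector $\chi_t$, $t\ge1$, the matrix-valued solution (see Lemma \ref{lem:res}) of
\begin{equation}\label{chi}
D^*J_t+t^{-2m}\chi_t=0\quad\text{in }\R^d,\qquad J_t:=A(I+D\chi_t).
\end{equation}
The second is a modulus of almost periodicity. Fix $k\ge1$. Given $y_i,z_i\in\R^d$, $1\le i\le k$, set $\Delta_{yz}f=f(\cdot+y)-f(\cdot+z)$ and $\Delta_Q=\prod_{i\in Q}\Delta_{y_iz_i}$ for $Q\subset\{1,\dots,k\}$. Then
\begin{equation}\label{rho}
\rho_k(L,R)=\sup_{y_1}\inf_{|z_1|\le L}\cdots\sup_{y_k}\inf_{|z_k|\le L}\ \sum\|\Delta_{Q_1}A\|_{S^p_R}\cdots\|\Delta_{Q_l}A\|_{S^p_R}.
\end{equation}
Here the sum runs over the partitions $\{Q_1,\dots,Q_l\}$ of $\{1,\dots,k\}$, and $k/p=1/2-1/q^+$, where $q^+>2$ is any exponent for which Meyers' estimate \eqref{meyers} holds. For $\sigma\in(0,1)$ and $c>0$ let
\[
\Theta(T)=\sum_{l=0}^{m-1}\int_1^Tt^{m-l-1}\inf_{1\le L\le t}\Big\{\rho_k(L,t)+\exp\Big(-\frac{ct^2}{L^2}\Big)\Big\}\Big(\frac Tt\Big)^\sigma dt .
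\]
Our purpose is to give a short proof of the following result, \cite[Theorem 1.3]{XN}.

\begin{theorem}[Xu--Niu]\label{thm:XN}
Let $A\in APW^2$ satisfy \eqref{ell}, with $A=A^*$ if $n\ge2$, and let $u_0\in H^{m+1}(\Omega)$. For $0<\e<1$ and $T=\e^{-1/m}$,
\begin{equation}\label{rateXN}
\|u_\e-u_0\|_{H^{m-1}(\Omega)}\le C\big(1+\Theta(T)\big)\Big\{\|D\chi_T-\psi\|_{B^2}+T^{-m}\big(1+\Theta(T)\big)\Big\}\|u_0\|_{H^{m+1}(\Omega)}.
\end{equation}
If $\rho_k(L,L)\le ML^{-\theta}$ for all $L\ge1$ and some $\theta>m$, then
\begin{equation}\label{sharp}
\|u_\e-u_0\|_{H^{m-1}(\Omega)}\le C_{M,\theta}\,\e\,\|u_0\|_{H^{m+1}(\Omega)}.
\end{equation}
\end{theorem}

In \cite{XN}, \eqref{rateXN} is written with $\Theta$ in place of $1+\Theta$. The two forms are equivalent for $T\ge2$, the range in which these integrals are introduced there, because then $\Theta(T)\ge e^{-4c}$. The added $1$ only matters as $\e\uparrow1$, where $\Theta(T)\to0$.

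We shall in fact prove more. Let
\[
I_j(T)=1+\int_1^Tt^{j-1}\rho_k(t,t)\,dt .
\]

\begin{theorem}\label{thm:main}
Let $A$ and $u_0$ be as in Theorem \ref{thm:XN}. For $0<\e<1$ and every $T\in[1,1/\e]$,
\begin{equation}\label{rate}
\|u_\e-u_0\|_{H^{m-1}(\Omega)}\le CI_0(T)\Big\{\e I_1(T)+T^{-2m}I_{2m}(T)+\|D\chi_T-\psi\|_{B^2}\Big\}\|u_0\|_{H^{m+1}(\Omega)}.
\end{equation}
If $\int_1^\infty\rho_k(t,t)\,dt<\infty$, then
\begin{equation}\label{dini}
\|u_\e-u_0\|_{H^{m-1}(\Omega)}\le CI_1(\infty)^2\,\e\,\|u_0\|_{H^{m+1}(\Omega)}.
\end{equation}
\end{theorem}

The proof in \cite{XN} inserts $\chi_T$ into a two-scale expansion smoothed at scale $\e$. It therefore needs bounds on $\chi_T$ on balls of radius $1$, whereas energy estimates only control balls of radius $T$. This gap is bridged there by compactness theorems and a large-scale H\"older estimate. The resulting loss $T^\sigma$ is removed by a further argument, and the scheme is then repeated for the dual correctors.

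We avoid the gap altogether. The increment $\chi_t-\chi_{t/2}$ is multiplied by $Du_0$ smoothed and cut off at scale $\e t$, and these products are summed over dyadic $t$. Each increment then has to be estimated only on balls of radius $t$, where the energy estimate and Meyers' estimate suffice. The latter is the only regularity theorem for rough coefficients that we quote. The unit-scale corrector bounds of \cite[Theorems 1.1 and 1.2]{XN} are thus neither used nor reproved.

The paper is arranged as follows. Section \ref{sec:pre} contains three preliminary lemmas. The last of them is Savar\'e's translation argument \cite{Sa}, which replaces the boundary estimates of \cite{NSX}; Besov regularity of this kind was used in locally periodic homogenization by Senik \cite{Se}. Section \ref{sec:erg} replaces the heat-flow ergodic theorem of \cite{AGK,SZ,XN} by a short inequality for band-limited functions. Its starting point is the first-order inequality of \cite[Section 4]{SZ}. In Section \ref{sec:cor} we estimate the increments. The difference calculus there is that of \cite{AGK,SZ}. Dyadic differences of approximate correctors, and flux correctors with a remainder, appear in \cite{GO,SZ}, and a related frequency splitting of the flux appears in \cite{NWXZ}. Section \ref{sec:conv} contains the expansion, which to our knowledge is new in this setting, and concludes by the duality method of \cite{Su,SZ,XN}.

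Constants $C$ depend only on $d,m,n,\mu,k,q^+$ and $\Omega$. The symbol $\nabla^l$ stands for all derivatives of order $l$, and $*$ as a superscript denotes the transpose. Functions in $H^m_0(\Omega)$ are extended by zero.

\section{Preliminary lemmas}\label{sec:pre}

The norms $S^q_R$ are translation invariant and satisfy
\begin{equation}\label{Snorm}
\|K*f\|_{S^q_R}\le\|K\|_{L^1}\|f\|_{S^q_R},\qquad \|f\|_{S^q_R}\le C\|f\|_{S^q_r}\quad(r\le R).
\end{equation}
Meyers' estimate states that there is $q^+>2$, depending only on $d,m,n,\mu$, with the following property. If $A$ satisfies \eqref{ell}, $B$ is a ball of radius $r$, and $u\in H^m(2B)$ solves $\cL_1u=D^*f+f_0$ in $2B$, then for $2\le q\le q^+$,
\begin{equation}\label{meyers}
\Big(\fint_B|Du|^q\Big)^{1/q}\le C\Big\{\Big(\fint_{2B}|Du|^2\Big)^{1/2}+\Big(\fint_{2B}|f|^q\Big)^{1/q}+r^m\Big(\fint_{2B}|f_0|^2\Big)^{1/2}\Big\}.
\end{equation}
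For $f_0=0$ this is \cite[Theorem 24]{Ba}. The general case follows by writing $f_0=D^*Dz$ with $z\in H^{2m}(2B)$ and applying Sobolev's inequality to $Dz$.

\begin{lemma}\label{lem:res}
Let $A$ satisfy \eqref{ell}, $t>0$ and $f,f_0\in\uloc$. The equation
\[
\cL_1u+t^{-2m}u=D^*f+t^{-m}f_0\quad\text{in }\R^d
\]
has a unique solution with $u,\dots,\nabla^mu\in\uloc$, and
\begin{equation}\label{energy}
\sum_{l\le m}t^{l-m}\|\nabla^lu\|_{S^2_R}\le C\big(\|f\|_{S^2_R}+\|f_0\|_{S^2_R}\big)\quad\text{for }R\ge t.
\end{equation}
If $f_0=0$, then also $\|Du\|_{S^q_t}\le C\|f\|_{S^q_t}$ for $2\le q\le q^+$.
\end{lemma}

\begin{proof}
We use the standard exponential weight. Rescale to $t=1$. The form $b(u,v)=\int ADu\cdot Dv+u\cdot v$ is bounded and coercive on $H^m(\R^d)$. For $R\ge1$ and $0<\lambda<1$ let
\[
\vartheta(x)=\exp\big(-\lambda\sqrt{1+|x-x_0|^2/R^2}\big).
\]
Since $|\nabla^l\vartheta^{\pm1}|\le C\lambda\vartheta^{\pm1}$ for $1\le l\le m$, the form $b(\vartheta^{-1}z,\vartheta v)$ differs from $b(z,v)$ by at most $C\lambda\|z\|_{H^m}\|v\|_{H^m}$. Fix $\lambda$ so small that it remains coercive. By Lax--Milgram there is a unique solution with $\vartheta u\in H^m(\R^d)$, and
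\[
\|\vartheta u\|_{H^m}\le C\big(\|\vartheta f\|_{L^2}+\|\vartheta f_0\|_{L^2}\big)\le CR^{d/2}\big(\|f\|_{S^2_R}+\|f_0\|_{S^2_R}\big).
\]
The class $\{u:\vartheta u\in H^m\}$ does not depend on $x_0$, and it contains every $u$ with $u,\dots,\nabla^mu\in\uloc$. Taking the supremum over $x_0$ gives existence, uniqueness and \eqref{energy}. The last assertion follows from \eqref{energy} and \eqref{meyers}, with the term $t^{-2m}u$ moved to the right-hand side.
\end{proof}

To avoid discussing the existence of mean values, we let $\mean f$ be the limit of $\fint_{B(0,N)}f$ along a fixed free ultrafilter on $\mathbb N$, whenever $\|f\|_{B^2}<\infty$ or $\|f\|_{S^1_1}<\infty$. This extends the usual mean, and $|\mean f|\le\|f\|_{B^2}$. We have
\begin{equation}\label{shift}
\Big|\fint_{B(x,N)}f-\fint_{B(0,N)}f\Big|\le C(1+|x|)N^{-1}\|f\|_{S^1_1}\qquad(N\ge1).
\end{equation}
Hence on $\uloc$ the mean is translation invariant, and $\mean{K*f}=\mean f\int K$ for Schwartz functions $K$. Moving derivatives onto such a kernel and using \eqref{chi}, we get $\mean{D\chi_t}=0$ and $\mean{\chi_t}=0$.

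A tilde will mark objects built from $A^*$ in place of $A$. Note that $A^*$ has the same modulus $\rho_k$.

\begin{lemma}\label{lem:qual}
We have $\|D\chi_t-\psi\|_{B^2}\to0$ as $t\to\infty$, and $\mean{\widetilde J_t}=\mean{J_t}^*$ for all $t$. Consequently $\mean{J_t}\to\widehat A$, and the homogenized matrix of $A^*$ is $\widehat A^*$.
\end{lemma}

\begin{proof}
Given $\lambda>0$, choose a trigonometric polynomial $P$ with $\|DP-\psi\|_{B^2}<\lambda$. The orthogonal projection onto $\mathcal V^\perp$ acts on each Fourier mode separately and maps trigonometric polynomials to trigonometric polynomials annihilated by $D^*$. Since $A(I+\psi)\perp\mathcal V$, there is thus a trigonometric polynomial $H$ with $D^*H=0$ such that $f=A(I+DP)-H$ satisfies $\|f\|_{B^2}\le C\lambda$. The seminorms $B^2$ and $W^2$ agree on trigonometric polynomials, hence on $APW^2$, so $\|f\|_{W^2}\le C\lambda$. Now
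\[
(\cL_1+t^{-2m})(\chi_t-P)=-D^*f-t^{-2m}P .
\]
Letting $R\to\infty$ in \eqref{energy} gives $\|D\chi_t-DP\|_{B^2}\le C\lambda+Ct^{-m}\|P\|_{L^\infty}$. This proves the first claim.

Next test \eqref{chi} with $\widetilde\chi_t$ times a cutoff that passes from $1$ to $0$ between radii $N$ and $N+1$, and divide by $|B(0,N)|$. In the limit,
\[
\mean{J_t}=\mean{(I+D\widetilde\chi_t)^*A(I+D\chi_t)}+t^{-2m}\mean{\widetilde\chi_t^{\,*}\chi_t}.
\]
Exchanging $A$ and $A^*$ transposes the right-hand side.
\end{proof}

For $U\in L^2(\R^d)$ set
\[
[U]=\|U\|_{L^2}+\sup_{y\ne0}|y|^{-1/2}\|U(\cdot+y)-U\|_{L^2}.
\]
We write $H^{1-m}(\Omega)$ for the dual of $H^{m-1}_0(\Omega)$. The next lemma is the only place where symmetry is used.

\begin{lemma}\label{lem:sav}
Suppose that $n=1$ or $A=A^*$. If $v\in H^m_0(\Omega)$ solves $D^*\widehat A^*Dv=F$ in $\Omega$ and $\|F\|_{H^{1-m}(\Omega)}\le1$, then $[Dv]\le C$.
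\end{lemma}

\begin{proof}
The form $b(u,\varphi)=\int_{\R^d}\widehat A^*Du\cdot D\varphi$ is symmetric on $H^m(\R^d)$. This follows from Lemma \ref{lem:qual} if $A=A^*$, and from integration by parts if $n=1$. By coercivity, $\|v\|_{H^m}\le C$.

By a partition of unity it suffices to treat $z=\eta v$, where $\eta\in C_c^\infty(B)$ and the ball $B$ is so small that $(B\cap\Omega)+y\subset\Omega$ for all small $y$ in an open cone $\Gamma$. Let $\varphi\in H^m_0(\Omega)$. In $b(z,\varphi)-b(v,\eta\varphi)$, every term containing $m$ derivatives of $\varphi$ contains at most $m-1$ derivatives of $v$. Integrating these terms by parts once, we get
\[
|b(z,\varphi)|\le|(F,\eta\varphi)|+C\|v\|_{H^m}\|\varphi\|_{H^{m-1}}\le C\|\varphi\|_{H^{m-1}}.
\]
For small $y\in\Gamma$, the translate $z_y=z(\cdot-y)$ lies in $H^m_0(\Omega)$, and $b(z_y,z_y)=b(z,z)$. Therefore
\[
\mu\|D(z_y-z)\|_{L^2}^2\le b(z_y-z,z_y-z)=-2b(z,z_y-z)\le C\|z_y-z\|_{H^{m-1}}\le C|y|.
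\]
Every vector $y$ is a difference of two vectors in $\Gamma$ of length at most $C|y|$, so this bound extends to all small $y$. For the remaining $y$ it is trivial.
\end{proof}

\section{An ergodic inequality for band-limited functions}\label{sec:erg}

For $f\in\uloc$ let
\[
\omega_k(f;L,R)=\sup_{y_1}\inf_{|z_1|\le L}\cdots\sup_{y_k}\inf_{|z_k|\le L}\|\Delta_{y_1z_1}\cdots\Delta_{y_kz_k}f\|_{S^2_R}.
\]

\begin{lemma}\label{lem:erg}
There is $c_0=c_0(d)>0$ such that, if $f\in\uloc$, $\mean f=0$ and $\operatorname{supp}\hat f\subset B(0,c_0/L)$, then
\[
\|f\|_{S^2_R}\le2^k\omega_k(f;L,R)\quad\text{for all }R>0.
\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the $S^2_R$ norm. Since $f$ is reproduced by convolution with a fixed Schwartz function dilated to scale $L/c_0$, \eqref{Snorm} gives Bernstein's inequality $\|\nabla f\|\le C_dc_0L^{-1}\|f\|$. For $c_0$ small it follows that
\[
\|f(\cdot+z)-f\|\le\tfrac12\|f\|\quad\text{for }|z|\le L.
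\]
By \eqref{shift}, the averages $\fint_{B(0,N)}f(\cdot+y)\,dy$ tend to $0$ locally uniformly along the ultrafilter. Minkowski's inequality on each ball of radius $R$ therefore yields
\[
\|f\|\le\sup_y\|f(\cdot+y)-f\|\le\sup_y\inf_{|z|\le L}\|\Delta_{yz}f\|+\tfrac12\|f\| .
\]
This is the case $k=1$. The function $\Delta_{yz}f$ satisfies the same hypotheses as $f$, so we may iterate.
\end{proof}

We now fix the kernels to which the lemma will be applied. Write $K_s=s^{-d}K(\cdot/s)$. Let $\Phi$ be a real even Schwartz function such that $\hat\Phi$ is supported in $B(0,c_0)$ and equals $1$ near $0$. The operator $D^*D$ has symbol $\sum_{|\alpha|=m}\xi^{2\alpha}$, which vanishes only at $0$. So there is a real Schwartz function $\Psi$ with $D^*D\Psi=\Phi-\Phi_2$ and $\operatorname{supp}\hat\Psi\subset B(0,c_0)\setminus\{0\}$. Define
\[
G_t=\sum_{j\ge1}(2^{-j}t)^{2m}\Psi_{2^{-j}t}.
\]
Summing a telescoping series and a geometric series, we obtain for $f\in\uloc$
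\begin{equation}\label{G}
f=\Phi_t*f+D^*D(G_t*f),\qquad \|\nabla^lG_t\|_{L^1}\le Ct^{2m-l}\quad(0\le l<2m).
\end{equation}

\section{Increments of the approximate correctors}\label{sec:cor}

Put $\varrho(s)=1$ for $0<s<2$ and $\varrho(s)=\rho_k(s,s)$ for $s\ge2$. All estimates at scale $t$ will be expressed through
\[
a_t=\sum_{j\ge0}2^{-2mj}\varrho(2^{-j}t).
\]
Note that $a_{t/2}\le2^{2m}a_t$, and that $a_t\ge1$ for $t<2$.

\begin{lemma}\label{lem:low}
Let $t\ge1$ and let $f$ be one of $t^{-m}\chi_t$, $D\chi_t$, $J_t-\mean{J_t}$. If $K$ is a Schwartz function with $\operatorname{supp}\hat K\subset B(0,c_0)$, then
\begin{equation}\label{low1}
\|K_s*f\|_{S^2_t}\le C\|K\|_{L^1}\varrho(s)\quad\text{for }0<s\le t.
\end{equation}
In particular,
\begin{equation}\label{low2}
\|\Phi_t*f\|_{S^2_t}+t^{-2m}\|G_t*f\|_{S^2_t}\le Ca_t .
\end{equation}
\end{lemma}

\begin{proof}
Fix the points $y_i,z_i$. For $Q\subset\{1,\dots,k\}$ let $\nu(Q)$ be the sum of $\prod_i\|\Delta_{Q_i}A\|_{S^p_t}$ over the partitions of $Q$, with $\nu(\emptyset)=1$. Set $1/q_j=1/q^++j/p$, so that $q_0=q^+$ and $q_k=2$. We prove by induction on $j=|Q|$ that
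\begin{equation}\label{diff}
t^{-m}\|\Delta_Q\chi_t\|_{S^2_t}+\|\Delta_Q(I+D\chi_t)\|_{S^{q_j}_t}+\|\Delta_QJ_t\|_{S^{q_j}_t}\le C\nu(Q).
\end{equation}
For $j=0$ this is Lemma \ref{lem:res}. For $j\ge1$, iterate the rule $\Delta_{yz}(gh)=g(\cdot+y)\Delta_{yz}h+(\Delta_{yz}g)h(\cdot+z)$ to get
\[
\Delta_QJ_t=A'D\Delta_Q\chi_t+f_Q .
\]
Here $A'$ is a translate of $A$, and $f_Q$ is a sum, over nonempty $Q'\subset Q$, of a translate of $\Delta_{Q'}A$ times a translate of $\Delta_{Q\setminus Q'}(I+D\chi_t)$. By H\"older's inequality and the induction hypothesis,
\[
\|f_Q\|_{S^{q_j}_t}\le C\sum_{Q'}\|\Delta_{Q'}A\|_{S^p_t}\,\nu(Q\setminus Q')\le C\nu(Q).
\]
Applying $\Delta_Q$ to \eqref{chi} gives $(D^*A'D+t^{-2m})\Delta_Q\chi_t=-D^*f_Q$. Lemma \ref{lem:res} for $A'$ now yields \eqref{diff}.

The case $j=0$ shows that $\|f\|_{S^2_t}\le C$, which proves \eqref{low1} for $s<2$. The case $j=k$ and \eqref{Snorm} give
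\[
\omega_k(f;s,t)\le C\rho_k(s,t)\le C\rho_k(s,s)\quad\text{for }s\le t.
\]
Since $\mean f=0$, Lemma \ref{lem:erg} applied to $K_s*f$ proves \eqref{low1} for $s\ge2$. Taking $K=\Phi$ and $K=\Psi$ gives \eqref{low2}.
\end{proof}

For $t\ge1$ define the dual corrector $\phi_t$, which is skew-symmetric in $(\gamma,\alpha)$, by
\[
\phi_t^{\gamma\alpha}=\partial^\gamma G_t*J_t^\alpha-\partial^\alpha G_t*J_t^\gamma,\qquad|\alpha|=|\gamma|=m .
\]
We let $D^*$ act on the index $\gamma$. For $t<1$ we set $\chi_t=0$, $\phi_t=0$ and $J_t=A$. The remainder and the increments are
\[
r_t=J_t-\mean{J_t}-D^*\phi_t,\qquad g_t=\chi_t-\chi_{t/2},\qquad\tau_t=\phi_t-\phi_{t/2}.
\]
Since $J_t-J_{t/2}=ADg_t$, these definitions give
\begin{equation}\label{incr}
ADg_t=\mean{ADg_t}+D^*\tau_t+r_t-r_{t/2}.
\end{equation}

\begin{prop}\label{prop:incr}
For $t\ge1$,
\[
\|r_t\|_{S^2_t}+\sum_{l\le m}t^{l-m}\|\nabla^lg_t\|_{S^2_t}+\sum_{l<m}t^{l-m}\|\nabla^l\tau_t\|_{S^2_t}\le Ca_t .
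\]
\end{prop}

\begin{proof}
By \eqref{G} and \eqref{chi},
\[
D^*\phi_t=D^*D(G_t*J_t)-D(G_t*D^*J_t)=J_t-\Phi_t*J_t+t^{-2m}G_t*D\chi_t .
\]
Thus $r_t=\Phi_t*(J_t-\mean{J_t})-t^{-2m}G_t*D\chi_t$, and \eqref{low2} bounds $r_t$.

If $t<2$, then $a_t\ge1$, and the bounds on $g_t=\chi_t$ and $\tau_t=\phi_t$ follow from \eqref{energy} and \eqref{G}. Let $t\ge2$ and $s=t/2$. Subtracting the equations for $\chi_t$ and $\chi_s$, and using \eqref{G}, we find
\[
(\cL_1+t^{-2m})g_t=(2^{2m}-1)t^{-2m}\chi_s=(2^{2m}-1)t^{-2m}\big\{\Phi_s*\chi_s+D^*(G_s*D\chi_s)\big\}.
\]
The bound on $g_t$ follows from \eqref{energy} and from \eqref{low2} at scale $s$. Finally, $G_t-G_s=s^{2m}\Psi_s$ and $\int\Psi=0$, so
\[
G_t*J_t-G_s*J_s=G_t*(ADg_t)+s^{2m}\Psi_s*(J_s-\mean{J_s}).
\]
The entries of $\nabla^l\tau_t$ are differences of derivatives of order $m+l<2m$ of this function. The first term is estimated by \eqref{G} and the bound on $Dg_t$. The second is estimated by \eqref{low1} with $K=\nabla^{m+l}\Psi$. Both contribute at most $Ct^{m-l}a_t$.
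\end{proof}

For $T\ge1$ let $\cT=\{T,T/2,T/4,\dots\}\cap[1,\infty)$. Since $\rho_k$ is nonincreasing in $L$, \eqref{Snorm} shows that $\varrho(s)\le C\rho_k(t,t)$ for $s\ge2$ and $s/2\le t\le s$. Exchanging the order of summation and comparing sums with integrals, we get
\begin{equation}\label{sums}
\sum_{t\in\cT}a_t\le CI_0(T),\qquad\sum_{t\in\cT}ta_t\le CI_1(T),\qquad a_T\le CT^{-2m}I_{2m}(T).
\end{equation}

\section{Convergence rates}\label{sec:conv}

Fix $0<\e<1$ and $1\le T\le1/\e$. Sums over $t$ run over $\cT$, and we always write $h=\e t\le1$. Let $f^\e=f(\cdot/\e)$ and $\Omega_r=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<r\}$. We shall use two elementary inequalities, the second of which is Fubini's theorem:
\begin{equation}\label{local}
\fint_{B(x,h)}|f^\e|^2\le\|f\|_{S^2_t}^2,\qquad\int_E|f|^2\le\int_{E+B(0,h)}\Big(\fint_{B(x,h)}|f|^2\Big)dx .
\end{equation}

Let $u\in H^m(\Omega)$, and let $U$ be $Du$ extended by zero. Fix $\zeta\in C_c^\infty(B(0,1))$ with $\int\zeta=1$, and set
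\[
U_t=\zeta_h*(1_{\Omega\setminus\Omega_{2h}}U)\quad(t\in\cT),\qquad U_t=U\quad(t<1).
\]
For $t\in\cT$ we have $U_t\in C_c^\infty(\Omega)$ and $U_t=0$ on $\Omega_h$. The \emph{expansion} of $u$ is
\begin{equation}\label{expansion}
w=u+\sum_tw_t,\qquad w_t=\e^mg_t^\e\,U_t\in H^m_0(\Omega).
\end{equation}
The errors due to smoothing and to the cutoff are both controlled by the oscillation
\[
o_h(x)=\Big(\fint_{B(0,5h)}|U(x+y)-U(x)|^2dy\Big)^{1/2},\qquad\text{which satisfies}\quad\|o_h\|_{L^2}\le Ch^{1/2}[U].
\]

\begin{lemma}\label{lem:smooth}
For $r>0$ we have $\|U\|_{L^2(\Omega_r)}\le Cr^{1/2}[U]$. For $t\in\cT$ and a.e.\ $x\in\R^d$,
\begin{equation}\label{osc}
\sup_{B(x,h)}\Big\{|U_t-U(x)|+\sum_{j=1}^mh^j|\nabla^jU_t|\Big\}\le Co_h(x).
\end{equation}
If $t\ge2$, the same bound holds with $U_{t/2}$ in place of $U_t$.
\end{lemma}

\begin{proof}
Let $h>0$ be arbitrary and $\operatorname{dist}(x,\partial\Omega)<4h$. As $\Omega$ is Lipschitz, a fixed fraction of $B(x,5h)$ lies outside $\Omega$, where $U=0$. Hence $|U(x)|\le Co_h(x)$. Integrating over $\Omega_{4h}$ gives the first claim.

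The left side of \eqref{osc} is at most $C$ times the quadratic mean of $1_{\Omega\setminus\Omega_{2h}}U-U(x)$ over $B(x,2h)$. At a point $y$ of this ball, that function equals $U(y)-U(x)$ unless $y\in\Omega_{2h}$. If $y\in\Omega_{2h}$, it equals $-U(x)$, and $\operatorname{dist}(x,\partial\Omega)<4h$, so $|U(x)|\le Co_h(x)$. This proves \eqref{osc}. The argument for $U_{t/2}$ is identical.
\end{proof}

Set $\kappa=a_T+|\mean{J_T}-\widehat A|$.

\begin{lemma}\label{lem:exp}
For $t\in\cT$, $0\le l\le m$ and every measurable $E\subset\Omega$,
\begin{equation}\label{wt}
\|\nabla^lw_t\|_{L^2(E)}\le Ca_th^{m-l}\|U\|_{L^2(E+B(0,3h))}.
\end{equation}
Moreover, there are fields $\cR$ and $\cR_t$ such that
\begin{gather}
\int_\Omega(A^\e Dw-\widehat ADu)\cdot D\varphi=\int_\Omega\Big(\cR+\sum_t\cR_t\Big)\cdot D\varphi\quad\text{for all }\varphi\in H^m_0(\Omega),\label{weak}\\
\|\cR\|_{L^2(\Omega)}\le C\kappa\|U\|_{L^2},\qquad\|\cR_t\|_{L^2(E)}\le Ca_t\|o_h\|_{L^2(E+B(0,h))}.\label{resid}
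\end{gather}
\end{lemma}

\begin{proof}
By Leibniz' rule, $\nabla^lw_t$ is a sum of terms
\begin{equation}\label{leib}
h^{m-l}\,\big(t^{i-m}\nabla^ig_t\big)^\e\,\big(h^j\nabla^jU_t\big),\qquad i+j=l .
\end{equation}
On $B(x,h)$ we have $h^j|\nabla^jU_t|\le C(\fint_{B(x,2h)}|U|^2)^{1/2}$. So \eqref{wt} follows from Proposition \ref{prop:incr} and \eqref{local}. In the same way, $\|r_T^\e U_T\|_{L^2}\le Ca_T\|U\|_{L^2}$.

Introduce the commutators
\[
X_t=Dw_t-(Dg_t)^\e U_t,\qquad Y_t=D^*(\e^m\tau_t^\e U_t)-(D^*\tau_t)^\e U_t .
\]
Then
\[
A^\e Dw=A^\e U+\sum_t(ADg_t)^\e U_t+\sum_tA^\e X_t .
\]
Let $t_0=\min\cT$. We have $A=\mean{J_T}-\sum_t\mean{ADg_t}+r_{t_0/2}$ and $U=U_{t_0/2}$. Summation by parts gives
\[
r^\e_{t_0/2}U+\sum_t(r_t-r_{t/2})^\e U_t=r_T^\e U_T+\sum_tr_{t/2}^\e(U_{t/2}-U_t).
\]
Inserting \eqref{incr}, we obtain
\begin{equation}\label{identity}
A^\e Dw-\widehat AU=\cR+\sum_t\cR_t+\sum_tD^*(\e^m\tau_t^\e U_t),
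\end{equation}
where
\begin{align*}
\cR&=(\mean{J_T}-\widehat A)U+r_T^\e U_T,\\
\cR_t&=r_{t/2}^\e(U_{t/2}-U_t)+\mean{ADg_t}(U_t-U)+A^\e X_t-Y_t .
\end{align*}
For $\varphi\in C_c^\infty(\Omega)$, the array $\partial^\gamma\partial^\alpha\varphi$ is symmetric in $(\gamma,\alpha)$ while $\tau_t^{\gamma\alpha}$ is skew-symmetric. Hence the last sum in \eqref{identity} is orthogonal to $D\varphi$, and \eqref{weak} follows by density. The bound on $\cR$ is now clear.

It remains to bound $\cR_t$. The commutators $X_t$ and $Y_t$ consist of terms \eqref{leib} with $l=m$ and $j\ge1$, with $\tau_t$ replacing $g_t$ in the case of $Y_t$. We also have $|\mean{ADg_t}|\le Ca_t$, and $\|r_{t/2}\|_{S^2_t}\le Ca_t$ for $t\ge2$. Thus each term of $\cR_t$ is a product of two factors. The first has quadratic mean at most $Ca_t$ on $B(x,h)$. The second is bounded there by $Co_h(x)$, by Lemma \ref{lem:smooth}, except that it may also contain $U-U(x)$. This happens only in the terms with first factor $\mean{ADg_t}$ or $r_{t_0/2}^\e=A^\e-\mean A$. These factors are bounded pointwise by $Ca_t$, and $U-U(x)$ has quadratic mean at most $Co_h(x)$ on $B(x,h)$. In all cases,
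\[
\Big(\fint_{B(x,h)}|\cR_t|^2\Big)^{1/2}\le Ca_to_h(x),
\]
and \eqref{local} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Normalize $\|u_0\|_{H^{m+1}(\Omega)}=1$, and put $\delta_i=\sum_ta_th^i$ for $i=0,\frac12,1$. Since $a_{t_0}\ge1$ and $h\le1$, and by Cauchy--Schwarz,
\begin{equation}\label{deltas}
\delta_0\ge1,\qquad\delta_{1/2}\le\delta_0,\qquad\delta_{1/2}^2\le\delta_0\delta_1 .
\end{equation}

First let $w$ be the expansion of $u_0$, with $U=1_\Omega Du_0$. The $H^1$ bound on $Du_0$ gives
\[
\|o_h\|_{L^2(\Omega\setminus\Omega_{5h})}\le Ch .
\]
Together with the standard trace inequality $\|U\|_{L^2(\Omega_r)}\le Cr^{1/2}\|U\|_{H^1(\Omega)}$, it also gives $[U]\le C$. By Lemma \ref{lem:exp},
\begin{equation}\label{primal}
\begin{gathered}
\|w-u_0\|_{H^{m-1}(\Omega)}\le C\delta_1,\qquad\|\cR\|_{L^2(\Omega)}\le C\kappa,\\
\|\cR_t\|_{L^2(\Omega\setminus\Omega_{6h})}\le Ca_th,\qquad\|\cR_t\|_{L^2(\Omega_{6h})}\le Ca_th^{1/2}.
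\end{gathered}
\end{equation}

Next let $\|F\|_{H^{1-m}(\Omega)}\le1$, and let $v_\e,v_0\in H^m_0(\Omega)$ solve
\[
D^*(A^*)^\e Dv_\e=F=D^*\widehat A^*Dv_0\quad\text{in }\Omega .
\]
Then $\|Dv_\e\|_{L^2}\le C$, and $[Dv_0]\le C$ by Lemma \ref{lem:sav}. Let $\widetilde w=v_0+\sum_t\widetilde w_t$ be the expansion of $v_0$ for the matrix $A^*$. The numbers $a_t$ are the same as for $A$, and so is $\kappa$, by Lemma \ref{lem:qual}. Taking $\varphi=v_\e-\widetilde w$ in \eqref{weak} for $A^*$, and using \eqref{resid}, we get
\[
\|D(v_\e-\widetilde w)\|_{L^2}\le C(\kappa+\delta_{1/2}).
\]
Fix $t\in\cT$. On $\Omega_{6h}$ the term $\widetilde w_s$ vanishes unless $s<6t$. For such $s$, \eqref{wt} and Lemma \ref{lem:smooth} give
\[
\|D\widetilde w_s\|_{L^2(\Omega_{6h})}\le Ca_s\|Dv_0\|_{L^2(\Omega_{24h})}\le Ca_sh^{1/2}.
\]
Also $\|Dv_0\|_{L^2(\Omega_{6h})}\le Ch^{1/2}$. Hence
\begin{equation}\label{layer}
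\|Dv_\e\|_{L^2(\Omega_{6h})}\le C\big(\delta_0h^{1/2}+\kappa+\delta_{1/2}\big).
\end{equation}

We now combine the two expansions. Since $u_\e-w\in H^m_0(\Omega)$ and $\cL_\e u_\e=D^*\widehat ADu_0$, \eqref{weak} gives
\[
(F,u_\e-w)=\int_\Omega A^\e D(u_\e-w)\cdot Dv_\e=-\int_\Omega\Big(\cR+\sum_t\cR_t\Big)\cdot Dv_\e .
\]
Split the integral containing $\cR_t$ into its parts over $\Omega\setminus\Omega_{6h}$ and $\Omega_{6h}$. By \eqref{primal}, \eqref{layer} and \eqref{deltas},
\[
|(F,u_\e-w)|\le C\kappa+C\sum_ta_t\Big\{h+h^{1/2}\big(\delta_0h^{1/2}+\kappa+\delta_{1/2}\big)\Big\}\le C\delta_0(\delta_1+\kappa).
\]
Taking the supremum over $F$ and adding the first bound in \eqref{primal}, we arrive at
\[
\|u_\e-u_0\|_{H^{m-1}(\Omega)}\le C\delta_0(\delta_1+\kappa).
\]
Now \eqref{rate} follows from \eqref{sums} and $|\mean{J_T}-\widehat A|\le C\|D\chi_T-\psi\|_{B^2}$.

Finally, suppose $I_1(\infty)<\infty$. By Lemma \ref{lem:qual} and Proposition \ref{prop:incr},
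\[
\|D\chi_T-\psi\|_{B^2}\le\sum_{j\ge1}\|Dg_{2^jT}\|_{B^2}\le C\sum_{j\ge1}a_{2^jT}\le CT^{-1}I_1(\infty).
\]
The last step uses the second bound in \eqref{sums} with $2^NT$ in place of $T$ and $N\to\infty$. We also have $I_0(T)\le I_1(T)$ and $T^{-2m}I_{2m}(T)\le T^{-1}I_1(T)$. Choosing $T=1/\e$ in \eqref{rate} gives \eqref{dini}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:XN}]
Since $\rho_k(L,t)\ge\rho_k(t,t)$ for $L\le t$, the term $l=0$ of $\Theta$ shows that $I_m(T)\le1+\Theta(T)$. Moreover,
\[
I_0(T)\le I_1(T)\le I_m(T),\qquad T^{-2m}I_{2m}(T)\le T^{-m}I_m(T).
\]
Thus \eqref{rate} with $T=\e^{-1/m}$ implies \eqref{rateXN}. If $\rho_k(L,L)\le ML^{-\theta}$ with $\theta>m$, or merely with $\theta>1$, then $I_1(\infty)\le1+M/(\theta-1)$, and \eqref{sharp} follows from \eqref{dini}.
\end{proof}

\end{document}
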